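# The Paul Trap Model and the Problem of Quantum Heating

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work concerns the Mathieu–Schrödinger equation with a harmonically modulated amplitude, which has been proposed as a model of stochastic heating in a Paul trap. It is shown that for every amplitude, modulation depth and frequency the energy grows no faster than $\ln t/\ln\ln t$. The best earlier bound was $(\ln t)^2$. It is also shown that the new law cannot be improved: for a dense $G_\delta$ set of parameters the energy exceeds any prescribed smaller rate along a sequence of times. Neither result assumes weak or fast modulation. Since the classical energy is always bounded, the quantum system is strictly less stable than the classical one.

## I. Introduction

Traps based on alternating electric fields confine single ions for long times and are widely used in spectroscopy and quantum information [1]. In an ideal Paul trap each coordinate of the ion obeys the Mathieu equation
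$$y''+(a+2q\cos2\varphi)y=0.\tag{1}$$

Chotorlishvili, Nickoladze and Mchedlishvili [2] read (1) as a stationary Schrödinger equation in the angle $\varphi$. Modulating its amplitude, they arrived at
$$i\partial_t\psi=-\partial_\varphi^2\psi+(q+b\cos\nu t)\cos2\varphi\;\psi,\qquad \varphi\in\mathbb T=\mathbb R/2\pi\mathbb Z,\tag{2}$$
where $q$ and $b$ are their $q_0$ and $\Delta q$. They argued that quantum stability is more restrictive than classical stability and that the modulation heats the system. Their argument is heuristic and gives no rate. It also relies on Mathieu characteristics merging at real nonzero amplitude, which Ince's theorem excludes [3].

The Hamiltonian of the ion itself is quadratic and has the classical stability chart [4]. Equation (2) is a different system, the quantum pendulum, which also describes atoms in a modulated standing wave [5]. The results below concern (2).

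The classical pendulum with periodic coefficients has bounded energy on every trajectory [6]. In the quantum case, KAM theory gives stability for weak driving and most frequencies [7]. For arbitrary parameters one estimates the Sobolev norms $\|\psi(t)\|_{H^s}$; the energy is $\|\psi\|_{H^1}^2$ up to a bounded term. Nenciu [8] and Bourgain [9] obtained growth $O(t^\epsilon)$. For analytic potentials, powers of $\ln t$ were obtained by Bourgain [10] and Wang [11], and Maspero and Robert [12] reached $(\ln t)^s$. Recent work extends such estimates to weaker regularity [13]. Bourgain [10] constructed special potentials with logarithmic growth, but I know of no proof that (2) has any unbounded solution.

The goal of this work is to find the maximal heating rate of (2). For $t\ge16$ put
$$L(t)=\frac{\ln t}{\ln\ln t}.$$

**Result A.** *For all real $q,b$ and all $\nu>0$, $s>0$, every solution of (2) satisfies*
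$$\|\psi(t)\|_{H^s}\le C\big(\|\psi(0)\|_{H^s}+L(t)^{s/2}\|\psi(0)\|_{L^2}\big).\tag{3}$$
*The same holds for every real potential $V(\varphi,\nu t)$ that is smooth in $\varphi$ and a trigonometric polynomial in time. If $V$ is only analytic in time, (3) holds with $L(t)=\ln t$.*

**Result B.** *Let $s>0$ and let $\varepsilon(t)>0$ tend to zero. There is a dense $G_\delta$ set of $(q,b,\nu)\in\mathbb R^2\times(0,\infty)$ for which a residual set of initial states in $C^\infty(\mathbb T)$ satisfies*
$$\limsup_{t\to\infty}\frac{\|\psi(t)\|_{H^s}^2}{\varepsilon(t)L(t)^s}=\infty .\tag{4}$$

Thus periodicity in time halves the exponent of [12]. A remark in [12] quotes Bourgain's time-periodic example with the rate $(\ln t)^s$. Result A excludes that rate for periodic potentials. I have not checked the exponent in the original example, and nothing below uses it.

## II. Quantum Bound on Heating. Barriers in the Quasienergy Spectrum

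Write $V(\varphi,\theta)=\sum_lV_l(\varphi)e^{-il\theta}$. In the polynomial case the sum is finite, and we put $\ell(X)=\ln X$. In the analytic case $\|V_l\|_{C^i}\le C_ie^{-2\sigma_0|l|}$ for all $i$, and we put $\ell(X)=1$. The average $\langle V\rangle_\varphi$ only changes the phase of $\psi$, so we assume that $\langle V\rangle_\varphi=0$ and $V\not\equiv0$. The propagator $U(t,\tau)$ is bounded on each $H^s$ over bounded time intervals.

Following Howland [14], consider on $L^2(\mathbb T^2)$ the self-adjoint operator
$$K=P^2-D+V,\qquad P=-i\partial_\varphi,\quad D=i\nu\partial_\theta .$$
Its group is
$$(e^{-itK}f)(\theta)=U(\theta/\nu,\theta/\nu-t)f(\theta-\nu t).\tag{5}$$
We call the basis function $e^{i(j\varphi-k\theta)}$ the site $(j,k)$. On it $K_0=P^2-D$ equals $j^2-k\nu$.

**Shift of the high levels.** We use the usual WKB construction. Put $\mathcal L=-\partial_\varphi^2-D+V$, and let $\mu$ be the average of $V^2/4$ over $\mathbb T^2$. Solve successively
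$$2i\partial_\varphi a_1=V,\qquad 2i\partial_\varphi a_2=\mathcal La_1,\qquad 2i\partial_\varphi a_3=\mathcal La_2-\mu,$$
with $\langle a_1\rangle_\varphi=\langle a_3\rangle_\varphi=0$. The second equation is solvable because $\langle Va_1\rangle_\varphi=0$. The third requires $D\langle a_2\rangle_\varphi=\langle Va_2\rangle_\varphi-\mu$. Integration by parts gives
$$\langle Va_2\rangle_\varphi=-\langle a_1\mathcal La_1\rangle_\varphi=\tfrac14\langle V^2\rangle_\varphi+\tfrac12D\langle a_1^2\rangle_\varphi .$$
So this requirement has a unique solution $\langle a_2\rangle_\varphi$ with zero mean in $\theta$.

Let $\Pi$ project onto $|P|>J$. Applying both sides to a site shows that
$$KA=A\Lambda+R,\tag{6}$$
where
$$A=1+\sum_{i=1}^3a_iP^{-i}\Pi,\qquad \Lambda=K_0+\mu P^{-2}\Pi,$$
$$R=\big[(\mathcal La_3-\mu a_1)P^{-3}-\mu a_2P^{-4}-\mu a_3P^{-5}\big]\Pi+V(1-\Pi).$$

**Existence of a barrier.** The shift $\mu/j^2$ makes the levels a strictly convex function of $j^2$, so Jarník's determinant argument [15] applies.

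Let $X$ be large, $J=\sqrt X/2$ and $|E|\le X/4$. We claim that there are $\delta,\eta>0$, independent of $X$ and $E$, and an interval $B\subset(X,2X)$ of length $\delta X$ such that
$$|j^2+\mu j^{-2}-k\nu-E|\ge\eta/X\qquad\text{for all }|j|>J,\ k\nu\in B.\tag{7}$$

Suppose that (7) fails on each of the intervals $[X+i\delta X,X+(i+1)\delta X]$, $i=1,3,5$, at a site $(j_i,k_i)$. Put $X_i=j_i^2$ and $r_i=X_i+\mu/X_i-k_i\nu-E$. The $X_i$ lie in $[X/2,3X]$, and their mutual distances lie between $\delta X/2$ and $6\delta X$. For the $3\times3$ determinants with the indicated rows,
$$\nu\det(1,X_i,k_i)=\mu\frac{(X_3-X_1)(X_5-X_1)(X_5-X_3)}{X_1X_3X_5}-\det(1,X_i,r_i).$$
The first term on the right lies between $c\mu\delta^3$ and $C\mu\delta^3$, with absolute constants. The second has modulus at most $12\delta\eta$. Choose $\delta\le1/7$ with $2C\mu\delta^3<\nu$, and then $\eta$ with $12\delta\eta<c\mu\delta^3$. The integer $\det(1,X_i,k_i)$ then lies strictly between $0$ and $1$, which is impossible. This proves (7).

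Any interval $B\subset(-2X,-X)$ satisfies (7) trivially. For either kind of $B$, and for $|j|\le J$, $k\nu\in B$, we also have $|j^2-k\nu-E|\ge X/2$.

**Tunnelling through the barrier.** Define $\|f\|_\sigma=\sum_le^{\sigma|l|}\|f_l\|_\infty$. Take $\sigma=c\,\ell(X)$, with $c$ so small that all coefficient functions of $A$ and $R$ have $\|f\|_\sigma\le CX^{1/4}$. Write $B=[y-h,y+h]$ and introduce the Combes–Thomas weight [16]
$$w=\exp\!\big(-\tfrac\sigma\nu\min(|D-y|,h)\big).$$
Then $\|w^{-1}fw\|\le\|f\|_\sigma$ for every multiplication operator $f$.

Let $\operatorname{Re}z=E$, $0<|\operatorname{Im}z|\le2$ and $G=(K-z)^{-1}$. Let $1_B$ project onto $D\in B$. By (6),
$$G1_B=Q+GS,\qquad Q=A(\Lambda-z)^{-1}1_B,\qquad S=(1-A)1_B-R(\Lambda-z)^{-1}1_B .$$
The barrier estimates give, for large $X$,
$$\|w^{-1}Qw\|\le CX,\qquad \|w^{-1}Sw\|\le CX^{1/4}(J^{-1}+XJ^{-3}+X^{-1})\le\tfrac12 .$$

Put $F=1(|D|\le X)$. Since $w=e^{-\sigma h/\nu}$ outside $B$, the identity
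$$FGw=FG(1-1_B)w+Fw\,(w^{-1}Qw)+FGw\,(w^{-1}Sw)$$
yields
$$\|FGw\|\le2e^{-\sigma h/\nu}\big(|\operatorname{Im}z|^{-1}+CX\big).$$
Replacing $z$ by $\bar z$ and taking adjoints gives the same bound for $wGF$.

Let $\Theta$ project onto the values of $D$ beyond $y$, on the side away from the origin. Then $\Theta GF=G[V,\Theta]GF$. The $l$-th harmonic contributes to $[V,\Theta]$ only where $|D-y|\le|l|\nu$, so $\|[V,\Theta]w^{-1}\|\le\|V\|_\sigma$. Using one barrier on each half-axis, we obtain
$$\|1(|D|\ge2X)\,G\,F\|\le|\operatorname{Im}z|^{-2}e^{-cX\ell(X)}.\tag{8}$$
The position of the barrier depends on $E$, but (8) is uniform in $E$.

**Passage to the dynamics.** Fix $\chi\in C_c^\infty(-\frac14,\frac14)$ equal to $1$ near $0$. Apply the Helffer–Sjöstrand formula [17] to $\chi(E/X)e^{-itE}$, with an almost analytic extension of second order supported in $|\operatorname{Im}z|\le2$. Its $\bar\partial$-derivative is $O((1+t)^3|\operatorname{Im}z|^2)$, so (8) gives
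$$\|1(|D|\ge2X)\,\chi(K/X)e^{-itK}F\|\le CX(1+t)^3e^{-cX\ell(X)}.\tag{9}$$
For $X\ge X_t:=CL(t)$ the right side is at most $e^{-cX/4}$.

Fix a nonzero $\xi\in C_c^\infty(0,2\pi)$ and put $f[u](\theta)=\xi(\theta)U(\theta/\nu,0)u$. This function has three properties.

1. If $t$ is a multiple of the period, then $e^{-itK}f[u]=f[U(t,0)u]$, by (5).
2. Since $K^if[u]=((-D)^i\xi)\,U(\theta/\nu,0)u$, we have $\|(1-\chi(K/X))f[u]\|\le C_iX^{-i}\|u\|$ for every $i$.
3. The function $D^if[u]$ equals $\xi P^{2i}U(\theta/\nu,0)u$ plus terms of lower order in $P$. Hence $\|D^if[u]\|+\|u\|$ is equivalent to $\|u\|_{H^{2i}}$.

For $X\ge X_t$, estimate (9) and property 2 give
$$\|1(|D|\ge2X)e^{-itK}f[u]\|\le\|1(|D|>X)f[u]\|+C_iX^{-i-1}\|u\|.$$
Square this, multiply by $X^{2i-1}$ and integrate over $X\ge X_t$. The result is
$$\|D^ie^{-itK}f[u]\|\le C\big(\|D^if[u]\|+L(t)^i\|u\|\big).$$
By properties 1 and 3 this is (3) for $s=2i$, first at multiples of the period and hence at all times. Equivalently, $U(t,0)$ is uniformly bounded in the norm $\|(L(t)+P^2)^iu\|$. Interpolation with $L^2$ gives every $s>0$, and Result A is proved.

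To summarize, every quasienergy meets a barrier on every energy scale $X$. For (2), crossing it takes a time of at least $e^{cX\ln X}$. The constants are locally uniform in $(q,b,\nu)$ when $(q,b)\ne0$. Averaging over a small dispersion of $q$, as proposed in [2], therefore cannot speed up the heating.

## III. Resonant Case. Heating of the System at the Maximal Rate

We shall find, in every open set of parameters, resonances between a fixed level $n$ and arbitrarily high levels $m$ with coupling at least $e^{-Cm^2\ln m}$. The coupling is computed exactly at zero amplitude. A lower bound is then carried by analytic continuation, first in $q$ and then in $b$.

From now on we work in the invariant subspace spanned by $e_j=\pi^{-1/2}\cos j\varphi$, with $j\ge1$ odd. The site $(j,k)$ now means $e_je^{-ik\theta}$, normalized.

**An exact sum over paths.** Put $d(i,l)=i^2+i\alpha+l\kappa$. Define rational functions $\psi_{il}$ of $(\alpha,\kappa)$ by $\psi_{00}=1$ and
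$$d(i,l)\psi_{il}=\psi_{i-1,l}+\psi_{i+1,l-1},\qquad l\ge0,\ i\ge-l,\tag{10}$$
with $\psi_{il}=0$ outside this range. For $i\neq0$, let $\mathcal S(i,l;\alpha)$ be the right side of (10) on the line $d(i,l)=0$. It is the sum, over paths from $(0,0)$ to $(i,l)$, of the products of $1/d$ at the intermediate points. Apart from $d(0,0)$, no other $d(i',l')$ vanishes identically on this line.

For integers $r\ge1$, $g\ge0$, put $\mathcal S_g=\mathcal S(r,rg;\alpha)$, so that $\alpha=-r-g\kappa$. We show that
$$\frac1{\mathcal S_g}=(-1)^{r-1}\big((r-1)!\big)^2\prod_{l=1}^g\ \prod_{i=1-r}^r(i^2-l^2\kappa^2).\tag{11}$$
Equation (10) is the non-stationary affine Toda equation [18]. Residue formulas of this type go back to Zamolodchikov [19], and no priority is claimed for (11).

For $g=0$ there is one path, and (11) is immediate. Let $g\ge1$. The series $\Psi=\sum\psi_{il}u^iv^l$ satisfies
$$\big[(u\partial_u)^2+\alpha u\partial_u-u+\kappa v\partial_v\big]\Psi=(v/u)\Psi.$$
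Use the Bessel series
$$f_i=\sum_{c\ge0}\frac{u^{i+c}}{c!\,\Gamma(\alpha+2i+c+1)}.$$
They are eigenfunctions of $(u\partial_u)^2+\alpha u\partial_u-u$ with eigenvalues $i^2+i\alpha$. With $\omega=\alpha+2i$, the Bessel recurrence gives
$$u^{-1}f_i=\frac{f_{i-1}}{\omega(\omega-1)}-\frac{2f_i}{\omega^2-1}+\frac{f_{i+1}}{\omega(\omega+1)}.$$

Write $\Psi=\Gamma(\alpha+1)\sum c_{il}f_iv^l$, so that $c_{i0}=\delta_{i0}$. The recurrence for the $c_{il}$ is invariant under $(\alpha,i)\mapsto(-\alpha,-i)$. Hence $c_{il}(\alpha)=c_{-i,l}(-\alpha)$.

The coefficient $\psi_{il}$ involves only the $c_{i'l}$ with $i'\le i$. Of these, only $c_{il}$ can have a pole along $d(i,l)=0$. On that line, therefore,
$$\mathcal S(i,l;\alpha)=\frac{\Gamma(\alpha+1)}{\Gamma(\alpha+2i+1)}\,d(i,l)c_{il}.$$
It follows that
$$\mathcal S_g=\frac{\Gamma(\alpha+1)\,\Gamma(1-\alpha-2r)}{\Gamma(\alpha+2r+1)\,\Gamma(1-\alpha)}\,\mathcal S(-r,rg;-\alpha).$$
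Exchanging the two kinds of steps in (10) maps $(i,l,\alpha)$ to $(-i,l+i,\kappa-\alpha)$. So the last factor is $\mathcal S_{g-1}$. The quotient of gamma functions equals $\prod_{i=1-r}^r(i^2-g^2\kappa^2)^{-1}$, and (11) follows by induction.

**The coupling at infinitesimal modulation.** Fix $R_0\ge1$, a large odd $n$ and a prime $p>2n$. Choose $g$ with $p\nmid2g+1$ and put
$$r=p-n,\quad m=n+2r,\quad N=r(2g+1),\quad \nu^0=\frac{m^2-n^2}N=\frac{4p}{2g+1}.$$
We keep $\nu^0$ in a compact subset of $(0,\infty)$, so $N$ is of order $m^2$. For odd $j$ and $0<l<N$,
$$|j^2-n^2-l\nu^0|\ge(2g+1)^{-1}.\tag{12}$$
Indeed, the left side is a multiple of $(2g+1)^{-1}$. If it vanished, we would have $n<|j|<2p-n$ and $j\equiv\pm n \pmod{2p}$, which is impossible.

Let $H_q=P^2+q\cos2\varphi$, with complex $|q|\le R_0$. For $j\ge n$ its resolvent is bounded by $2/j$ on the circle $|\zeta-j^2|=j$. Inside this circle there is one eigenvalue $\lambda_j(q)$. It is analytic in $q$, it lies within $R_0$ of $j^2$, and its projector is $\pi_j(q)=\pi_j(0)+O(1/j)$. Define
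$$\zeta_l=\Big(1-\frac lN\Big)\lambda_n+\frac lN\lambda_m,\qquad G_l=(H_q-\zeta_l)^{-1},\qquad Y=\tfrac12\cos2\varphi,$$
$$\mathcal A(q)=\langle e_m,\pi_mYG_{N-1}Y\cdots G_1Y\pi_ne_n\rangle .$$

At $q=0$, expand in exponentials. No path of $N$ steps leads from $n$ to $-m$, because $N$ is even and $(m+n)/2=p$ is odd. The paths from $n$ to $m$ have denominators $4d(i,l)$, with $\alpha=n-\nu^0/4$ and $\kappa=-\nu^0/2$. These denominators are nonzero by (12). Thus $\mathcal A(0)=4^{1-2N}\mathcal S_g$. Since $r<p$ and $g|\kappa|<p$, formula (11) gives
$$|\mathcal A(0)|\ge(4p)^{-2N}.$$

If $\zeta_l(0)$ is farther than $3R_0$ from every $j^2$, then $\|G_l\|\le1$. Otherwise it is that close to exactly one $j^2$, with $n\le j\le m$. Then $(\lambda_j-\zeta_l)G_l$ is analytic in $q$, and it is bounded by $4$ by the maximum principle in $\zeta$.

Multiply $\mathcal A$ by all these factors $\lambda_j-\zeta_l$, each of modulus at most $5R_0$. The product is analytic and bounded by $C^N$. By (12), its modulus at $q=0$ is at least $e^{-CN\ln m}$.

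Cartan's minimum modulus theorem [20] says the following. If $f$ is analytic in $|q|\le R_0$, with $|f|\le e^M$ and $|f(0)|\ge e^{-M}$, then $|f|\ge e^{-C_\epsilon M}$ on $[-R_0/8,R_0/8]$ outside a set of measure $\epsilon$. Therefore, outside such a set, all the $G_l$ exist and
$$|\mathcal A(q)|\ge e^{-C_\epsilon m^2\ln m}.\tag{13}$$

**Choice of the frequency.** Fix a compact interval $I\subset(0,\infty)$ and let $x\in[0,R_0^2]$. Call $(\nu,x)$ *$c$-nonresonant at $j$* if
$$\operatorname{dist}(j^2-n^2-x/n^2,\ \nu\mathbb Z)\ge cj^{-3/2}.$$
For $|y|\ge1$, the set of $\nu\in I$ with $\operatorname{dist}(y,\nu\mathbb Z)\le\epsilon$ has measure at most $C_I\epsilon$. So there is $\gamma>0$, independent of $n$, such that for half of the $\nu\in I$ the pair $(\nu,0)$ is $3\gamma$-nonresonant at all odd $j\ne n$.

For these $\nu$ and large $n$, every $(\nu,x)$ is $2\gamma$-nonresonant at all $j\le n^{5/4}$, $j\ne n$. The pairs failing this condition at some larger $j$ have plane measure $O(n^{-5/8})$. By Fubini's theorem we can pick one such frequency $\nu_n$ for which the failing $x$ have measure $O(n^{-5/8})$.

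Now let $p\to\infty$, choosing $g$ so that $\nu^0\to\nu_n$, and put
$$\nu(x)=(m^2-n^2-x/n^2)/N.$$
We claim that for large $m$,
$$(\nu(x),x)\text{ is }\gamma\text{-nonresonant at all odd }j\ne n,m,\tag{14}$$
except for $x$ in a set of measure $O(n^{-5/8})$.

For $j\le j_1$, with $j_1$ fixed, this follows by continuity. For $j>j_1$, the detuning $j^2-n^2-x/n^2-l\nu(x)$ is linear in $x$, with slope $-(1-l/N)/n^2$. Only $O(1+j^2/m^2)$ values of $l$ can bring its modulus below $1$. For these, $|1-l/N|\ge c|m^2-j^2|/m^2$. The excluded measure is thus at most
$$Cn^2\sum_{j>j_1,\ j\ne m}j^{-3/2}\frac{m+j}{|m-j|}\le Cn^2\big(j_1^{-1/2}+m^{-1/2}\ln m\big).$$
This is as small as we please, which proves the claim.

**Reduction to two levels.** Put $q=\rho\cos\beta$ and $b=\sqrt2\rho\sin\beta$, so that $\mu=\rho^2/8$. Let $O$ be a nonempty open set of parameters. Choose a closed box inside $O$ in the coordinates $(\rho,\beta,\nu)$, with $\rho>0$ and $|\beta|<\pi$. Let $I$ be its $\nu$-side, and take $R_0\ge8(\rho+1)$ throughout the box. We allow complex $\rho$ and $\beta$, with $|\rho|\le R_0$, $|\operatorname{Re}\beta|<4$ and $|\operatorname{Im}\beta|<1$.

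Fix $J$ in (6) so large that $\|A-1\|\le\frac12$ on $H^\sigma$ for $0\le\sigma\le3$, uniformly in these parameters and for $|\operatorname{Im}\theta|\le2$. Then
$$A^{-1}KA=K_0+W,\qquad W=\mu P^{-2}\Pi+W_0,\qquad W_0=A^{-1}R.$$
The construction gives the following facts.

- $W_0:H^{\sigma-3}\to H^\sigma$ is uniformly bounded for $0\le\sigma\le3$.
- $A$ and $W$ are analytic functions of $q$, $be^{i\theta}$ and $be^{-i\theta}$. In particular, their terms of order $b^i$ change $k$ by at most $i$.
- They preserve our subspace. For real parameters their matrices are real, because they commute with complex conjugation combined with $\theta\mapsto-\theta$.

Choose $k_1=k_1(n)$ with $n^2-k_1\nu_n\in[0,\nu_n)$. Along a subsequence of $n$, the pair $(n^2-k_1\nu_n,\nu_n)$ converges to some $(E_*,\nu_*)$. The diagonal operator $G_*=(j^2-k\nu_*-E_*)^{-1}$ has entries $O(j^{3/2})$. Hence $G_*P^{-2}$ is compact, and so is $G_*W$.

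Consider $\mathcal T_*=1+G_*W$ at $\nu=\nu_*$. It equals $1$ at $\rho=0$. By the analytic Fredholm theorem we can choose $\rho_0$, interior to the $\rho$-side of the box, such that $\mathcal T_*$ is invertible at $(\rho_0,0)$. By the same theorem, $\mathcal T_*(\rho_0,\beta)$ is invertible outside a discrete set of $\beta$.

So there are a connected domain $\mathcal D$ and a small $\eta>0$ with these properties. The domain contains $0$ and a real segment $\Sigma$ of the $\beta$-side of the box. The inverse $\mathcal T_*^{-1}$ is uniformly bounded for $\beta\in\mathcal D$ and $|\rho-\rho_0|\le\eta$. None of these objects depends on $n$ or $m$.

Fix a large $n$ in the subsequence and let $m$ be much larger. For real $q$ define
$$x(q)=n^2\big(m^2-n^2-\lambda_m(q)+\lambda_n(q)\big).$$
This function has Lipschitz constant at most $2n^2$. Taking $\epsilon$ small in (13), we can therefore choose $x$ such that:

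- $|x-\rho_0^2/8|\le\eta\rho_0/16$;
- (14) holds;
- $x$ is not the image of any exceptional $q$ in (13).

Fix $\nu=\nu(x)$ and put $k_2=k_1+N$. Denote the sites $(n,k_1)$ and $(m,k_2)$ by $f_1$ and $f_2$. Let
$$E_m=m^2-k_2\nu=n^2-k_1\nu+x/n^2,\qquad |E-E_m|\le C_0m^{-2},\qquad C_0=1+R_0^2.$$

Call a site *remote* if $j>m^{5/4}$ and $|j^2-k\nu-E_m|\le1$. Let $G_0$ be diagonal, with entries $0$ at $f_1$ and $f_2$, entries $1$ at remote sites, and entries $(j^2-k\nu-E)^{-1}$ elsewhere. For $j\le m^{5/4}$ we have $C_0m^{-2}\le\gamma j^{-3/2}/2$. So (14) shows that all entries are $O(j^{3/2})$.

For each fixed $j$, these entries approach those of $G_*$, uniformly in $k$, as first $m$ and then $n$ tends to infinity. Thus $G_0P^{-2}$ is close to $G_*P^{-2}$ in norm. Consequently $\mathcal T=1+G_0W$ has a uniformly bounded inverse, analytic in $(\rho,\beta,E)$. Put
$$\phi_i=\mathcal T^{-1}f_i=f_i-\mathcal T^{-1}G_0W_0f_i,\qquad \psi_i=A\phi_i .$$
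Both $\psi_i$ and $Af_i$ equal $f_i+O(1/n)$. By construction,
$$(K-E)\psi_i=A\,(M_{1i}f_1+M_{2i}f_2+r_i),\tag{15}$$
where $r_i$ is supported on remote sites and $|r_i|\le3|\phi_i|$ there. The bound on $W_0$ gives $M_{21}=O(m^{-3})$ and
$$M_{22}=E_m-E+\frac{\rho^2}{8m^2}+O(m^{-3}),$$
$$n^2M_{11}=\frac{\rho^2}8-x+O\Big(\frac1n+\frac{n^2}{m^2}\Big).$$

The remainders $r_i$ are negligible. For $k>2k_2$ we have $\phi_i=-G_0W\phi_i$, and on these sites $\|G_0P^{-2}\|=O(m^{-1/2})$. Take the weight $w=\exp\min((k-2k_2)_+,M)$. Analyticity in $\theta$ bounds $wP^2Ww^{-1}$ uniformly in $M$, so $\|w\phi_i\|\le2\|\phi_i\|$. Remote sites have $k\ge cm^{5/2}$. Letting $M\to\infty$ gives
$$\|r_i\|\le e^{-cm^{5/2}}.\tag{16}$$

By Rouché's theorem, $M_{22}=0$ has a unique solution $E(\rho,\beta)$ in the disc around $E_m$. On $|\rho-\rho_0|=\eta$ we have $|\rho^2-\rho_0^2|\ge\eta\rho_0$. A second application therefore solves $M_{11}=0$ uniquely for $\rho=\rho(\beta)$. These solutions are analytic in $\mathcal D$, and by uniqueness they are real for real $\beta$. Denote by $\Omega(\beta)$ the value of $M_{21}$ on this curve.

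**The coupling at finite modulation.** At $\beta=0$ the operator $\mathcal T$ does not change $k$. So $\psi_1$ and $\psi_2$ are exact eigenvectors of $K$, and for $q=\rho(0)$ we have
$$E+k_1\nu=\lambda_n(q),\qquad E+k_2\nu=\lambda_m(q).$$
Hence $x=x(q)$, and (13) holds at this $q$.

The terms of order $b^i$ in $\mathcal T^{-1}$ also change $k$ by at most $i$. As $\beta\to0$, the harmonic $k_1+l$ of $\psi_1$ therefore has the form $b^l(\chi_l+o(1))$ for $l\ge0$. Likewise $\Omega=b^N(\Omega_0+o(1))$ and $r_1=o(b^N)$. The leading orders of (15) read
$$(H_q-\zeta_l)\chi_l+Y\chi_{l-1}=\delta_{lN}\,\Omega_0\,A|_{b=0}\,e_m,\qquad 1\le l\le N,$$
with $\chi_0=(1+O(1/n))\pi_ne_n$. Solve the first $N-1$ equations and apply $\langle e_m,\pi_m\,\cdot\,\rangle$ to the last. This gives
$$|\Omega_0|=(1+O(1/n))\,|\mathcal A(q)|.$$

The $N$-th Taylor coefficient of $\Omega$ at $0$ is $(\sqrt2\rho(0))^N\Omega_0$. By (13) and Cauchy's inequality, $\sup|\Omega|\ge e^{-Cm^2\ln m}$ on a fixed small disc about $0$.

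Since $|\Omega|\le1$ in $\mathcal D$, the two-constants theorem [21] bounds this supremum by $(\sup_\Sigma|\Omega|)^\omega$, where $\omega>0$ depends only on the fixed domain, disc and segment. So there is a real $\beta\in\Sigma$ with
$$|\Omega(\beta)|\ge e^{-Cm^2\ln m}.\tag{17}$$
The corresponding triple $(q,b,\nu)$ belongs to $O$, and $C$ does not depend on $m$.

**Transfer of energy.** At these parameters $K$ is self-adjoint and $E$ is real. By (16) and (17), the $r_i$ are $o(\Omega)$. Pairing the two equations (15) gives $|M_{12}|\le2|\Omega|$, and hence $\|(K-E)\psi_2\|\le3|\Omega|$. For $0\le t\le t_1=1/(10|\Omega|)$ we then have
$$\frac d{dt}\langle\psi_2,e^{-it(K-E)}\psi_1\rangle=-i\big\langle e^{it(K-E)}\psi_2,\ \Omega Af_2+Ar_1\big\rangle=-i\Omega(1+\vartheta),\qquad|\vartheta|\le\tfrac12 .$$
Since $\langle\psi_2,\psi_1\rangle=O(1/n)$, it follows that $|\langle f_2,e^{-it_1K}f_1\rangle|\ge1/30$. By (5), there is $\tau\in[0,2\pi/\nu)$ with
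$$|\langle e_m,U(\tau+t_1,\tau)e_n\rangle|\ge1/30.$$

Put $u=U(0,\tau)e_n$ and $t=\tau+t_1$. As $m\to\infty$, the state $u$ stays bounded in every Sobolev norm, and $t\to\infty$ because $\Omega=O(m^{-3})$. By (17), $L(t)\le Cm^2$. Therefore
$$\|U(t,0)u\|_{H^s}\ge m^s/30\ge c\,L(t)^{s/2},\tag{18}$$
where $c>0$ depends on $O$ but not on $m$.

We finish with a category argument, as Casati and Guarneri did for the kicked rotator [22]. Let $\mathcal U_i$ be the set of parameters for which there exist $t>i+16$ and a smooth $u$ with
$$\|U(t,0)u\|_{H^s}^2>i\,\varepsilon(t)L(t)^s\|u\|_{H^i}^2 .$$
This set is open, by continuous dependence on the parameters. It is dense by (18). So $\bigcap_i\mathcal U_i$ is a dense $G_\delta$ set.

For parameters in this intersection, choose such a time $t_i$ for each $i$. The operators $(\varepsilon(t_i)L(t_i)^s)^{-1/2}U(t_i,0)$ from $C^\infty$ to $H^s$ are not equicontinuous. The Banach–Steinhaus theorem now gives (4) for a residual set of smooth initial states. Result B is proved.

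Thus the heating anticipated in [2] does occur in (2), for parameters arbitrarily close to any given values, including slow modulation with $q\approx12$. It has no classical counterpart, and its maximal rate is $\ln t/\ln\ln t$. Result B concerns a sequence of times and a set of parameters that is large in the sense of category but may have measure zero. It does not decide whether a prescribed triple $(q,b,\nu)$ heats, and the best constant in (3) remains open.
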